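\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\se}{\sigma_{ent}}
\newcommand{\sm}{\sigma_{smooth}}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1]}
\newcommand{\co}[1]{[#1\mathclose{[}}

\begin{document}

\title[Flux limited traveling waves: a short proof]{Traveling waves of a flux limited reaction--diffusion equation of porous media type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Calvo, Campos, Caselles, S\'anchez and Soler classified the traveling waves of a flux limited porous media equation with a monostable reaction term. The waves are smooth above one critical speed and have a jump between that speed and a lower one. We give a short, self-contained proof of their theorem. Starting from a scalar equation of Arias and Campos, we show that the shape of a wave is decided by one number, which increases with the speed. Both critical speeds then come from the intermediate value theorem. Uniqueness is proved without a phase plane, and one integral identity gives the continuous dependence on the speed, with an explicit rate in $L^p$.
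\end{abstract}

\maketitle

\section{Introduction, entropy solutions, main results}

A population that reproduces and disperses invades empty territory by means of fronts. For linear diffusion and logistic growth these fronts go back to Fisher \cite{F} and to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. There is one for each speed above a threshold, and all of them are smooth and positive. The picture changes if the flux stays bounded as the gradient grows, as proposed by Rosenau \cite{R}. We consider the model
\begin{equation}\label{model}
u_t=\nu\left(\frac{u^m u_x}{\sqrt{u^2+\frac{\nu^2}{c^2}u_x^2}}\right)_x+F(u),\qquad t>0,\ x\in\R,
\end{equation}
where $\nu,c>0$ and $m>1$.

In the limit case $m=1$, entropy solutions were studied in \cite{ACM} and traveling waves in \cite{CGSS}. For a class of reaction terms, the minimal wave speed has recently been shown to be the speed of invasion \cite{CCO}. For $m>1$, Calvo, Campos, Caselles, S\'anchez and Soler \cite{CCCSS} discovered a whole interval of speeds whose waves are discontinuous; see also the survey \cite{survey}. Their proof studies a planar system that is singular on two sides of its domain. They classify the ends of its orbits, obtain one orbit from the unstable manifold theorem, prove uniqueness and continuous dependence at the singular boundary, and glue pairs of orbits by the Rankine--Hugoniot condition. Continuity in the speed requires a further analysis on three parameter regions.

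A classical alternative to the phase plane is to regard the flux as a function of the density \cite{GK,MM}. This has been applied to saturating diffusions as well, for instance in \cite{GS,AMP}. The work closest to ours is that of Arias and Campos \cite{AC}. For a wide class of fluxes they extend the resulting first order equation past the saturation curve. They define a minimal singular speed through the extended equation and construct singular profiles from it, including examples with a single jump. They consider monotone profiles only, and in their generality the two critical speeds may coincide.

We take the extended equation from \cite{AC}. Lemma \ref{lem:y} and its proof are adapted from Sections 2 and 3 of that paper, with a Lipschitz bound in the speed added. The level $u^*$, the normalization of the waves and their recovery by a quadrature are as in \cite{CCCSS}. Our contribution consists of three short arguments, which lead from there to the whole theorem of \cite{CCCSS}.
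\begin{itemize}
\item The levels at which the flux saturates form a superlevel set $\{v:\sigma v-cv^m\ge W(\sigma)\}$ of an explicit concave function. One line of inequalities for $W$ produces both critical speeds, their strict order and the shape of every wave. No orbits have to be glued.
\item A sign argument for the flux shows that every piecewise smooth entropy wave is monotone. It then solves the same scalar equation, jumps included, so uniqueness needs no distinction between ranges of speeds.
\item The derivatives of the inverse profiles are ordered, and their distance in $L^1(F(v)\,dv)$ equals the difference of the speeds. This replaces compactness arguments and uniform tail estimates, and it gives a rate.
\end{itemize}
The only tool from the theory of differential equations is Peano's existence theorem. No result of the papers above is assumed.

\subsection{Hypotheses on the reaction term}

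As in \cite{CCCSS}, we suppose that
\begin{equation}\label{hypF}
F\in C^1([0,1]),\quad F(0)=F(1)=0,\quad F>0\ \text{ on }\oo{0,1},\quad F'(1)<0 .
\end{equation}
In particular $K(v)=F(v)/v$ extends continuously to $[0,1]$.

Measuring $x$ in units of $\nu/c$ and $t$ in units of $\nu/c^2$ turns $\nu$ and $c$ into $1$, multiplies $F$ by $\nu/c^2$ and divides speeds by $c$. \emph{From now on $\nu=c=1$, except in the statement of Theorem \ref{main}.}

\subsection{Entropy solutions and the jump condition}

We call $u:\R\to[0,1]$ \emph{piecewise smooth} if it is $C^1$ outside a finite set $E$. A \emph{wave of speed $\sigma>0$} is a piecewise smooth $u$, not constant on $\R\setminus E$, such that $u(x-\sigma t)$ is an entropy solution of \eqref{model}. We assume neither monotonicity nor any behavior at infinity.

The definition of entropy solution is recalled in Section \ref{sec:app}. It requires that
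\begin{equation}\label{TBV}
\max\{u,\varepsilon\}\in BV_{\rm loc}(\R)\qquad\text{for all }\varepsilon>0 .
\end{equation}
Hence the one-sided limits $u(\xi\pm)$ exist everywhere. If they agree, we take their value as $u(\xi)$. Otherwise $\xi$ is a \emph{jump}, and the value $u(\xi)$ is irrelevant. Outside $E$ we define the flux $y$ and the quantity $w$ by
\begin{equation}\label{flux}
y=-\frac{u^m u'}{\sqrt{u^2+(u')^2}},\qquad w=\sigma u-y,
\end{equation}
with $y=0$ where $u=0$. Note that $|y|\le u^m$ and $|y|\le|u'|$. We also put
\[
\phi_\sigma(v)=\sigma v-v^m,\qquad 0\le v\le1 .
\]

\begin{proposition}\label{prop:entropy}
Let $\sigma>0$, and let $u$ be piecewise smooth and satisfy \eqref{TBV}. Then $u(x-\sigma t)$ is an entropy solution of \eqref{model} if and only if the following two conditions hold.
\begin{itemize}
\item[(E1)] $w$ extends continuously to $\R$, and $w'=-F(u)$ outside $E$.
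\item[(E2)] At each jump $\xi$ we have $u(\xi+)<u(\xi-)$, and $\phi_\sigma\ge w(\xi)$ on $[u(\xi+),u(\xi-)]$.
\end{itemize}
\end{proposition}

This is a direct computation, which we carry out in Section \ref{sec:app}. Condition (E2) is a chord condition of Oleinik's type \cite{O}. Since $|y|\le u^m$ and $\phi_\sigma$ is concave, the inequality $\phi_\sigma\ge w(\xi)$ says exactly that $y=u^m$ on both sides of the jump. This is the vertical contact condition of \cite{Ca,CCCSS}. The continuity of $w$ then reads $\phi_\sigma(u(\xi-))=\phi_\sigma(u(\xi+))$, which is the Rankine--Hugoniot condition.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $m>1$ and let $F$ satisfy \eqref{hypF}.
\begin{itemize}
\item[i)] Existence. There are speeds $0<\se<\sm<mc$, determined by $c,\nu,m,F$, such that each $\sigma\ge\se$ is the speed of a nonincreasing wave $U_\sigma$ with $U_\sigma(-\infty)=1$ and $U_\sigma(+\infty)=0$. This wave is smooth on $\R\setminus\{0\}$, and
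\begin{enumerate}
\item if $\sigma>\sm$, it is smooth on $\R$;
\item if $\sigma=\sm$, it is continuous and has infinite slope at $0$;
\item if $\se\le\sigma<\sm$, it jumps at $0$.
\end{enumerate}
It is positive if $\sigma>\se$, and it vanishes on $\oo{0,+\infty}$ if $\sigma=\se$.

\item[ii)] Uniqueness. If $u$ is a wave of speed $\sigma>0$, then $\sigma\ge\se$ and $u$ is a translate of $U_\sigma$.

\item[iii)] Continuity. Let $\sigma,\tau$ range over $\co{\se,+\infty}$, and write $u_\sigma(t)=U_\sigma(\cdot-\sigma t)$. Then
\begin{equation}\label{unif}
\lim_{\tau\to\sigma}\|U_\tau-U_\sigma\|_{L^\infty(\R)}=0 .
\end{equation}
If $\liminf_{v\to0}F(v)/v^p\in\oc{0,+\infty}$ for some $p\ge1$, there is a constant $C=C(c,\nu,m,F,p)$ such that
\begin{equation}\label{Lp}
\|u_\tau(t)-u_\sigma(t)\|_{L^p(\R)}^p\le(C+t)\,|\tau-\sigma|\qquad\text{for all }t\ge0 .
\end{equation}
For $t>0$, we have $\lim_{\tau\to\sigma}\|u_\tau(t)-u_\sigma(t)\|_{L^\infty(\R)}=0$ if and only if $\sigma\ge\sm$.
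\end{itemize}
\end{theorem}

In i), smooth means of class $C^{k+2}$ whenever $F$ is of class $C^k$.

\begin{remark}
This is \cite[Theorem 1.4]{CCCSS} (we use the numbering of the arXiv version), together with the rate \eqref{Lp} and nonexistence below $\se$. One point needs care. There the uniform convergence is stated for every $t\ge0$, and it is proved for the profiles, that is, in the form \eqref{unif}. It has to be read in this way, with each wave in its own moving frame. In a fixed frame it is false for $\sigma<\sm$ and $t>0$, by the last assertion of iii). Shifting each $U_\sigma$ by some $x_\sigma$ does not help. The jumps would have to coincide, so $x_\tau+\tau t=x_\sigma+\sigma t$ for all $\tau$ near $\sigma$, and this cannot hold at two different times.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:scalar} solves the scalar equation and finds the two critical speeds. Section \ref{sec:waves} proves the three parts of Theorem \ref{main} in turn. The appendix, Section \ref{sec:app}, derives Proposition \ref{prop:entropy} from the entropy inequalities.

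\section{The associated scalar equation}\label{sec:scalar}

For $0<v<1$ and $y>0$ let
\[
g(v,y)=\frac{\sqrt{(v^{2m}-y^2)_+}}{v\,y}.
\]
This function is continuous and nonincreasing in $y$. It is positive and $C^\infty$ for $y<v^m$, and it vanishes for $y\ge v^m$. When $0<u<1$ and $y>0$, the first relation in \eqref{flux} is equivalent to
\begin{equation}\label{slope}
g(u,y)\,u'=-1 .
\end{equation}
If the level $v=u(\xi)$ is used as the independent variable, (E1) therefore suggests the problem
\begin{equation}\label{ode}
\dot y=\sigma-F(v)\,g(v,y)\quad\text{and}\quad y>0\quad\text{on }\oo{0,1},\qquad y(1)=0,
\end{equation}
where the dot stands for $d/dv$. Following \cite{AC}, we do not require $y<v^m$. The levels at which this inequality fails will be those that the wave crosses vertically.

\subsection{Solutions on the whole range of levels}

\begin{lemma}\label{lem:y}
For each $\sigma\ge0$, problem \eqref{ode} has a solution $y_\sigma\in C([0,1])\cap C^1(\oo{0,1})$. It is the only continuous function on $\oc{0,1}$ that vanishes at $1$ and satisfies \eqref{ode} at all but finitely many points. Moreover,
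\begin{equation}\label{comp}
0\le y_\sigma-y_\tau\le\tau-\sigma\qquad\text{for }0\le\sigma\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
The equation for $z=y^2$ is
\[
\dot z=2\sigma\sqrt{z_+}-2K(v)\sqrt{(v^{2m}-z)_+}\,.
\]
Its right side is continuous on $[0,1]\times\R$ and grows sublinearly in $z$. By Peano's theorem it has a solution on $[0,1]$ with $z(1)=0$. On $\oo{0,1}$ we have $\dot z<0$ wherever $z\le0$, so a single such point would force $z(1)<0$. Hence $z>0$ on $\oo{0,1}$, and $y_\sigma=\sqrt z$ solves \eqref{ode}.

Now let $y,\tilde y$ be solutions, in the wider sense of the statement, for speeds $\sigma\le\tau$. Then $d=y-\tilde y$ satisfies
\[
\dot d=-(\tau-\sigma)+F(v)\big(g(v,\tilde y)-g(v,y)\big)
\]
at all but finitely many points. Where $d<0$ this gives $\dot d\le0$, so a negative value of $d$ would persist up to $v=1$. As $d(1)=0$, we get $d\ge0$. The same formula then gives $\dot d\ge-(\tau-\sigma)$, whence $d\le(\tau-\sigma)(1-v)$. This proves \eqref{comp}, and the case $\tau=\sigma$ proves uniqueness.
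\end{proof}

Put $g_\sigma(v)=g(v,y_\sigma(v))$ and $w_\sigma(v)=\sigma v-y_\sigma(v)$. Then
\begin{equation}\label{wdot}
\dot w_\sigma=F g_\sigma\ge0,\qquad w_\sigma(1)=\sigma .
\end{equation}

\subsection{Bifurcation from smooth to discontinuous profiles}

The set of saturated levels is
\[
I_\sigma=\{v\in\oo{0,1}:g_\sigma(v)=0\}=\{v\in\oo{0,1}:\phi_\sigma(v)\ge w_\sigma(v)\}.
\]
By \eqref{wdot}, the graph of $w_\sigma$ is horizontal while it lies under the graph of $\phi_\sigma$. This suggests comparing the two functions at one point only, namely the point
\[
u^*(\sigma)=\min\big\{1,(\sigma/m)^{1/(m-1)}\big\}
\]
at which the strictly concave function $\phi_\sigma$ attains its maximum on $[0,1]$. Define
\[
M(\sigma)=\phi_\sigma(u^*(\sigma)),\qquad W(\sigma)=w_\sigma(u^*(\sigma)).
\]

\begin{lemma}\label{lem:I}
For every $\sigma\ge0$ we have $I_\sigma=\{v\in\oo{0,1}:\phi_\sigma(v)\ge W(\sigma)\}$, and $w_\sigma=W(\sigma)$ on this set. Moreover, $w_\sigma(0)=\min\{W(\sigma),0\}$.
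\end{lemma}

\begin{proof}
We omit $\sigma$. On $\oo{0,1}$, the function $d=\phi-w$ satisfies $\dot d=\dot\phi$ wherever $d\ge0$, and $\dot\phi(v)$ has the sign of $u^*-v$. So if we start at a point of $I$ and move towards $u^*$, then $d$ increases and $w$ stays constant. Thus $w=W$ and $\phi\ge W$ on $I$.

Conversely, let $v\in\oo{0,1}$ and $\phi(v)\ge W$. It is enough to show that $w(v)=W$, and we may assume $v\ne u^*$. On the segment from $u^*$ to $v$, with $v$ removed, we have $\phi>W$. The subset of this segment where $w=W$ contains $u^*$ and is relatively closed. It is also relatively open, because $\dot w=0$ wherever $\phi>w$. So it is the whole segment, and $w(v)=W$ by continuity.

Finally, $w(0)=-y(0)\le0$, and $w(0)\le W$ by \eqref{wdot}. If $w(0)<0=\phi(0)$, then all small $v>0$ lie in $I$, and therefore $w(0)=W$.
\end{proof}

It remains to locate $W(\sigma)$ with respect to $0$ and $M(\sigma)$.

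\begin{proposition}\label{prop:W}
The function $W$ is continuous. There are numbers $0<\se<\sm<m$ such that $W(\sigma)$ has the sign of $\sigma-\se$, and $W(\sigma)-M(\sigma)$ has the sign of $\sigma-\sm$.
\end{proposition}

\begin{proof}
Continuity follows from \eqref{comp}. Let $0\le\sigma<\tau\le m$ and $v=u^*(\tau)$, so that $v>u^*(\sigma)$. Then $w_\sigma(v)\ge W(\sigma)$ and $\phi_\sigma(v)<M(\sigma)$, and \eqref{comp} gives
\[
W(\tau)-M(\tau)=v^m-y_\tau(v)\ge v^m-y_\sigma(v)=w_\sigma(v)-\phi_\sigma(v)>W(\sigma)-M(\sigma).
\]
Thus $W-M$ is strictly increasing on $[0,m]$. So is $W$, since $M$ is nondecreasing.

Both $W$ and $W-M$ are negative at $0$, because $M(0)=0$ and $W(0)=w_0(0)\le w_0(\frac12)=-y_0(\frac12)<0$. Both are positive for $\sigma\ge m$, where $u^*=1$, $W=\sigma$ and $W-M=1$. Let $\se$ and $\sm$ be their respective zeros in $\oo{0,m}$. Since $m>1$, we have $M(\se)>0=W(\se)$, and hence $\se<\sm$.
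\end{proof}

We can now read off $I_\sigma$ from Lemma \ref{lem:I}. It is empty for $\sigma>\sm$. For $\se\le\sigma\le\sm$ we have $0\le W(\sigma)\le M(\sigma)$, and $I_\sigma$ stays away from $1$ because $y_\sigma(1)=0$. Its closure is therefore an interval $[u^-(\sigma),u^+(\sigma)]\subset\co{0,1}$, whose ends are the unique roots of $\phi_\sigma=W(\sigma)$ in $[0,u^*(\sigma)]$ and in $[u^*(\sigma),1]$. Being unique, these roots depend continuously on $\sigma$. In this range of speeds,
\begin{equation}\label{ends}
u^-(\sigma)=0\iff\sigma=\se,\qquad u^-(\sigma)=u^+(\sigma)\iff\sigma=\sm .
\end{equation}

Let $u_0=u^*(\sm)$, the only point of $I_{\sm}$. By \eqref{comp}, $u_0\in I_\sigma$ for all $\sigma\le\sm$. For $\sigma>\sm$ we set $u^\pm(\sigma)=u_0$. Then $u^-$ and $u^+$ are continuous on $\co{\se,+\infty}$, and $u^-\le u_0\le u^+$.

\section{Construction of the traveling waves}\label{sec:waves}

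For $\sigma\ge\se$ we define the position $X_\sigma(v)$ of the level $v\in\oo{0,1}$, and the profile $U_\sigma$, by
\begin{equation}\label{defU}
X_\sigma(v)=\int_v^{u_0}g_\sigma(s)\,ds,\qquad U_\sigma(\xi)=\big|\{v\in\oo{0,1}:X_\sigma(v)>\xi\}\big| .
\end{equation}
The bars denote Lebesgue measure, so $U_\sigma$ is the generalized inverse of the nonincreasing function $X_\sigma$.

\begin{proposition}\label{prop:exist}
The function $U_\sigma$ is a wave of speed $\sigma$, with the properties listed in Theorem \ref{main}\,i).
\end{proposition}

\begin{proof}
\emph{Step 1. The range of $X_\sigma$.} Choose $L$ with $F(v)\le L\min\{v,1-v\}$. Since $\sigma-w_\sigma\ge\sigma(1-v)$, \eqref{wdot} gives
\[
g_\sigma=\frac{\dot w_\sigma}{F}\ge\frac\sigma L\,\frac{\dot w_\sigma}{\sigma-w_\sigma}.
\]
As $w_\sigma(1)=\sigma$, integration yields $X_\sigma(1-)=-\infty$. If $\sigma>\se$, then $w_\sigma(0)=0$ and small levels $v$ lie outside $I_\sigma$. For such levels $w_\sigma>\phi_\sigma\ge\sigma v/2$, so $g_\sigma\ge\frac{\sigma}{2L}\,\dot w_\sigma/w_\sigma$. Hence $X_\sigma(0+)=+\infty$.

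\emph{Step 2. The shape of $U_\sigma$.} The function $X_\sigma$ vanishes between $u^-$ and $u^+$. By Step 1 it is a decreasing diffeomorphism from $\oo{u^+,1}$ onto $\oo{-\infty,0}$ and, if $\sigma>\se$, from $\oo{0,u^-}$ onto $\oo{0,+\infty}$. On these half lines $U_\sigma$ is its inverse. If $\sigma=\se$, then $U_\sigma=0$ on $\oo{0,+\infty}$. In all cases
\begin{equation}\label{limits}
U_\sigma(-\infty)=1,\quad U_\sigma(0-)=u^+(\sigma),\quad U_\sigma(0+)=u^-(\sigma),\quad U_\sigma(+\infty)=0,
\end{equation}
and
\begin{equation}\label{Uprime}
g_\sigma(U_\sigma)\,U_\sigma'=-1\qquad\text{wherever }\xi\ne0\text{ and }U_\sigma>0 .
\end{equation}
If $F\in C^k$, then \eqref{ode} shows that $y_\sigma\in C^{k+1}$ and $X_\sigma\in C^{k+2}$ outside $I_\sigma$. So $U_\sigma$ is smooth on $\R\setminus\{0\}$, and it is smooth on $\R$ when $I_\sigma$ is empty, that is, for $\sigma>\sm$. For $\sigma<\sm$ it jumps at $0$, by \eqref{ends}. For $\sigma=\sm$ it is continuous, and $U_\sigma'\to-\infty$ at $0$ because $g_\sigma(u_0)=0$.

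\emph{Step 3. The entropy conditions.} Being monotone, $U_\sigma$ satisfies \eqref{TBV}. Where \eqref{Uprime} holds, \eqref{slope} shows that the flux of $U_\sigma$ is $y_\sigma(U_\sigma)$. There $w=w_\sigma(U_\sigma)$, and $w'=-F(U_\sigma)$ by \eqref{wdot}. These two identities also hold where $U_\sigma=0$, since $w_\sigma(0)=0$. For $\sigma>\sm$ nothing else needs checking. For $\sigma\le\sm$, Lemma \ref{lem:I} gives $w(0\pm)=W(\sigma)$ and $\phi_\sigma\ge W(\sigma)$ on $[u^-,u^+]$. So (E1) and (E2) hold.
\end{proof}

\begin{proposition}\label{prop:unique}
If $u$ is a wave of speed $\sigma>0$, then $\sigma\ge\se$ and $u$ is a translate of $U_\sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1. Monotonicity.} By (E1), $w$ is continuous and nonincreasing. So $y=\sigma u-w$ is continuous except at the jumps, where both of its one-sided limits are nonnegative by (E2). Suppose that $y(\xi_0)<0$ for some $\xi_0\notin E$. Let $\oc{\alpha,\xi_0}$ be the largest interval of this form that contains no jump and on which $y<0$. There $u$ increases, hence so does $y=\sigma u-w$, and therefore $y\le y(\xi_0)$. If $\alpha$ were finite, then $y(\alpha+)<0$, so $\alpha$ would not be a jump and the interval could be enlarged. Thus $u'\ge|y|\ge|y(\xi_0)|$ on $\oc{-\infty,\xi_0}\setminus E$, which is impossible for a bounded function. We conclude that $y\ge0$. As all jumps go down, $u$ is nonincreasing.

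Moreover, $u'<0$ at every point outside $E$ where $0<u<1$. Otherwise we would have $y=0$ and $y'=\sigma u'+F(u)>0$ at that point, contradicting $y\ge0$.

\emph{Step 2. Limits at infinity.} Since $w$ is bounded, $F(u)=-w'$ is integrable, so $u(\pm\infty)$ are zeros of $F$. As $u$ is not constant, $u(-\infty)=1$ and $u(+\infty)=0$. The function $y=\sigma u-w$ has limits at $\pm\infty$, and they vanish because $0\le y\le-u'\in L^1(\R)$. Hence $w(-\infty)=\sigma$ and $w(+\infty)=0$.

\emph{Step 3. Passing to the scalar equation.} For $0<v<1$ put
\[
X(v)=\sup\{\xi:u(\xi)>v\},\qquad Y(v)=\sigma v-w(X(v)).
\]
These functions are continuous, because $u$ is strictly decreasing where $0<u<1$. Leave aside the finitely many levels $u(\xi\pm)$ with $\xi\in E$. Any other level $v$ is of one of two kinds.
\begin{itemize}
\item It lies strictly inside a jump. Then $X$ is constant near $v$, and $Y(v)\ge v^m$ by (E2).
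\item It equals $u(\xi)$ with $\xi=X(v)\notin E$. Then $\dot X(v)=1/u'(\xi)$ and $Y(v)=y(\xi)>0$, and \eqref{slope} applies.
\end{itemize}
In both cases
\[
Y>0,\qquad\dot X=-g(v,Y),\qquad\dot Y=\sigma+F(v)\dot X=\sigma-F(v)\,g(v,Y).
\]
Now $w$ is constant on any half line where $u=1$ or $u=0$. So $w(X(v))$ tends to $w(-\infty)$ as $v\to1$ and to $w(+\infty)$ as $v\to0$. By Step 2, $Y(1-)=Y(0+)=0$. Lemma \ref{lem:y} gives $Y=y_\sigma$. Then $w_\sigma(0)=0$, which means $\sigma\ge\se$ by Lemma \ref{lem:I} and Proposition \ref{prop:W}. Finally $\dot X=-g_\sigma$ outside a finite set, so $X-X_\sigma$ is constant and $u$ is a translate of $U_\sigma$.
\end{proof}

\subsection{Continuity with respect to the wave speed}

We now prove Theorem \ref{main}\,iii). For $\sigma\ge\se$ we have $w_\sigma(0)=0$, so \eqref{wdot} gives $\int_0^1Fg_\sigma\,dv=\sigma$. This is the classical balance $\int_\R F(U_\sigma)\,d\xi=\sigma$, written in the level variable. The gain from this variable is that $g_\sigma$ is nondecreasing in $\sigma$, by \eqref{comp}. Therefore
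\begin{equation}\label{iso}
\int_0^1F(v)\,|g_\tau(v)-g_\sigma(v)|\,dv=|\tau-\sigma|\qquad\text{for all }\sigma,\tau\ge\se .
\end{equation}

\begin{proof}[Proof of \eqref{Lp}]
By the assumption on $F$ at $0$, and since $F'(1)<0$, there is a constant $C$ such that $s^p\le CF(s)$ on $[0,u_0]$ and $1-s^p\le CF(s)$ on $[u_0,1]$. By \eqref{defU},
\[
U_\sigma(x-\sigma t)^p=\int_0^1pv^{p-1}\,\mathbf 1_{\{X_\sigma(v)+\sigma t>x\}}\,dv .
\]
We use the inequality $|a-b|^p\le|a^p-b^p|$ for $a,b\ge0$, then Fubini's theorem twice, and then \eqref{iso}:
\begin{align*}
\|u_\tau(t)-u_\sigma(t)\|_{L^p}^p
&\le t|\tau-\sigma|+\int_0^1pv^{p-1}|X_\tau(v)-X_\sigma(v)|\,dv\\
&\le t|\tau-\sigma|+\int_0^{u_0}s^p|g_\tau-g_\sigma|\,ds+\int_{u_0}^1(1-s^p)|g_\tau-g_\sigma|\,ds\\
&\le(C+t)|\tau-\sigma|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the assertions in $L^\infty$]
Let $\tau\to\sigma$. Since $F$ has a positive minimum on each compact subset of $\oo{0,1}$, \eqref{iso} shows that $X_\tau\to X_\sigma$ pointwise. If $\xi\ne0$, then $X_\sigma(v)=\xi$ for at most one $v$. So \eqref{defU} and dominated convergence give $U_\tau(\xi)\to U_\sigma(\xi)$. The four limits in \eqref{limits} converge too, because $u^\pm$ are continuous. Thus on each of the compact intervals $[-\infty,0]$ and $[0,+\infty]$ we have monotone functions converging pointwise to a continuous function. Such convergence is always uniform (Dini's second theorem). This proves \eqref{unif}.

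Let $t>0$. If $\sigma\ge\sm$, then $U_\sigma$ is uniformly continuous, and \eqref{unif} implies that $u_\tau(t)\to u_\sigma(t)$ uniformly. If $\sigma<\sm$ and $\tau\ne\sigma$, then $u_\tau(t)$ is continuous at the point $\sigma t$, where $u_\sigma(t)$ jumps. Hence $\|u_\tau(t)-u_\sigma(t)\|_{L^\infty}\ge\frac12(u^+(\sigma)-u^-(\sigma))>0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix: Entropy solutions}\label{sec:app}

We recall the notion of solution used in \cite[Definition 4.3]{CCCSS}, which builds on \cite{ACM}, in one space dimension and with $\nu=c=1$. Let
\[
\mathbf a(s,\zeta)=\frac{s^m\zeta}{\sqrt{s^2+\zeta^2}},\qquad T_{a,b}(s)=\max\{a,\min\{s,b\}\}\quad(0<a<b).
\]
The entropy inequalities are indexed by pairs of Lipschitz truncation functions $S,T$, constant near $0$, such that either $S,S',T,T'\ge0$, or $S\le0\le S'$ and $T'\le0\le T$. They involve the pair only through the product $P=ST$. We need two facts about these products. Each of them is Lipschitz, nondecreasing and constant near $0$. Every $T_{a,b}$ coincides on $[0,1]$ with one of them, namely $T_{1,2}\,T_{a,b}$.

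Consider a bounded function $\mathsf u(t,x)\ge0$ that is continuous in $t$ with values in $L^1_{\rm loc}(\R)$, and whose truncations $T_{a,b}(\mathsf u)$ are locally integrable in $t$ with values in $BV_{\rm loc}(\R)$. It is an \emph{entropy solution} if it solves \eqref{model} in the sense of distributions and if, in the same sense,
\begin{equation}\label{kruzhkov}
\mu_P\le-\partial_tJ(\mathsf u)+\partial_x\big(\mathbf a(\mathsf u,\mathsf u_x)P(\mathsf u)\big)+P(\mathsf u)F(\mathsf u)
\end{equation}
for every such product $P$, where $J'=P$. Here $\mu_P$ is the standard extension of $P'(\mathsf u)\,\mathbf a(\mathsf u,\mathsf u_x)\,\mathsf u_x$ to $BV$ functions. When $\mathsf u(t,\cdot)$ is piecewise smooth, $\mu_P$ consists at time $t$ of this density and of one atom at each jump. If the jump is between the values $\alpha<\beta$, the atom has mass $\int_\alpha^\beta s^mP'(s)\,ds$.

The computation below is the traveling wave case of the analysis of jumps in \cite{Ca}.

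\begin{proof}[Proof of Proposition \ref{prop:entropy}]
For $\mathsf u=u(x-\sigma t)$, the regularity requirements reduce to \eqref{TBV}. The equation becomes $w'=-F(u)$ in $\mathcal D'(\R)$, which is (E1). Assume that it holds. The right side of \eqref{kruzhkov} is then the distribution $R'+P(u)F(u)$, where
\[
R=\sigma J(u)-yP(u)=\sigma\big(J(u)-uP(u)\big)+wP(u).
\]
Outside $E$ we find $R'+P(u)F(u)=-yP'(u)u'$. This is the density of $\mu_P$, and it is locally integrable on $\R$ by \eqref{TBV}. So only the atoms have to be compared. At a point $\xi\in E$,
\[
R(\xi+)-R(\xi-)=\int_{u(\xi-)}^{u(\xi+)}\big(w(\xi)-\sigma s\big)P'(s)\,ds .
\]
Thus \eqref{kruzhkov} holds if and only if, at each jump $\xi$ between values $\alpha<\beta$,
\[
\int_\alpha^\beta s^mP'(s)\,ds\le\pm\int_\alpha^\beta\big(\sigma s-w(\xi)\big)P'(s)\,ds,
\]
with the sign $+$ if the jump goes down and $-$ if it goes up. We always have $P'\ge0$, and $P'$ may be the indicator function of any interval $[a,b]\subset\oo{\alpha,\beta}$. These inequalities are therefore equivalent to
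\[
s^m\le\pm\big(\sigma s-w(\xi)\big)\qquad\text{for all }s\in[\alpha,\beta].
\]
For a downward jump this is the inequality in (E2). For an upward jump it would give $w(\xi)\ge\sigma\beta+\beta^m$. That is impossible, because $w(\xi)=\sigma\alpha-y(\xi-)\le\sigma\alpha+\alpha^m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} F. Anceschi, C. Marcelli and F. Papalini, \emph{A unified analysis of front propagation in reaction-diffusion-convection equations with generalized diffusion operators}, preprint, arXiv:2612.50300.

\bibitem{ACM} F. Andreu, V. Caselles and J. M. Maz\'on, \emph{A Fisher--Kolmogorov equation with finite speed of propagation}, J. Differential Equations \textbf{248} (2010), 2528--2561.

\bibitem{AC} M. Arias and J. Campos, \emph{Traveling waves for a Fisher-type reaction-diffusion equation with a flux in divergence form}, Math. Models Methods Appl. Sci. \textbf{33} (2023), doi:10.1142/S0218202523500318; arXiv:2207.06125.

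\bibitem{survey} J. Calvo, J. Campos, V. Caselles, O. S\'anchez and J. Soler, \emph{Flux-saturated porous media equations and applications}, EMS Surv. Math. Sci. \textbf{2} (2015), 131--218.

\bibitem{CCCSS} J. Calvo, J. Campos, V. Caselles, O. S\'anchez and J. Soler, \emph{Pattern formation in a flux limited reaction-diffusion equation of porous media type}, Invent. Math. \textbf{206} (2016), 57--108; arXiv:1309.6789.

\bibitem{CCO} J. Calvo, J. Campos and R. Oliver-Bonafoux, \emph{Long-time invasion for flux-saturated reaction-diffusion equations of FKPP type}, preprint, arXiv:2612.26801.

\bibitem{CGSS} J. Campos, P. Guerrero, O. S\'anchez and J. Soler, \emph{On the analysis of traveling waves to a nonlinear flux limited reaction-diffusion equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 141--155.

\bibitem{Ca} V. Caselles, \emph{On the entropy conditions for some flux limited diffusion equations}, J. Differential Equations \textbf{250} (2011), 3311--3348.

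\bibitem{F} R. A. Fisher, \emph{The wave of advance of advantageous genes}, Ann. Eugenics \textbf{7} (1937), 355--369.

\bibitem{GS} M. Garrione and L. Sanchez, \emph{Monotone traveling waves for reaction-diffusion equations involving the curvature operator}, Bound. Value Probl. (2015), article 45.

\bibitem{GK} B. H. Gilding and R. Kersner, \emph{Travelling Waves in Nonlinear Diffusion-Convection Reaction}, Birkh\"auser, Basel, 2004.

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovskii and N. S. Piskunov, \emph{\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou S\'er. Internat. A \textbf{1} (1937), 1--25.

\bibitem{MM} L. Malaguti and C. Marcelli, \emph{Sharp profiles in degenerate and doubly degenerate Fisher-KPP equations}, J. Differential Equations \textbf{195} (2003), 471--496.

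\bibitem{O} O. A. Oleinik, \emph{Uniqueness and stability of the generalized solution of the Cauchy problem for a quasi-linear equation}, Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 165--170.

\bibitem{R} P. Rosenau, \emph{Tempered diffusion: a transport process with propagating fronts and inertial delay}, Phys. Rev. A \textbf{46} (1992), R7371--R7374.

\end{thebibliography}

\end{document}
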